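\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TS}{\textsc{TimSort}\xspace}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ent}{\mathsf{ent}}

\title{On the Average-Case Complexity of TimSort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case merge cost of \TS is asymptotic to $1.5\,n\log_2 n$, but the leading constant of its average cost has been studied only through experiments. We prove that \TS is not asymptotically optimal on average. On uniformly random permutations, its expected merge cost exceeds $n\log_2 n$ by a constant factor, whatever the minimal run length. For the minimal run lengths used in libraries, this factor is asymptotically between $1.008$ and $1.2501$. For independent, identically distributed run lengths of finite mean, we obtain a dichotomy: either all runs have the same length and \TS is asymptotically optimal, or the factor is asymptotically between $1.01$ and $5/4$. Thus an arbitrarily small amount of randomness costs at least one percent, while the average overhead is at most half of the worst-case one.
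\end{abstract}

\section{Introduction}

\TS~\cite{Peters} is the merge sort that Tim Peters wrote for Python in 2002, and that Java and many other platforms later adopted. It cuts its input into monotonic \emph{runs}, extends the short ones to a minimal length $m$ by insertion sort, and pushes them onto a stack, where a few local rules decide when to merge. Its running time is customarily measured by the \emph{merge cost}, in which merging runs of lengths $u$ and $v$ costs $u+v$.

The worst case is well understood. After a first $\cO(n\log n)$ bound~\cite{ANP}, Buss and Knop~\cite{BK} built inputs of cost $(1.5-o(1))\,n\log_2 n$. Auger, Jug\'e, Nicaud and Pivoteau~\cite{AJNP} proved the matching upper bound $1.5\,n\cH+\cO(n)$, where $\cH\leqslant\log_2 n$ is the entropy of the run lengths. Other merge policies, such as Powersort~\cite{MW} and adaptive ShiversSort~\cite{Juge}, achieve the optimal cost $n\cH+\cO(n)$ on every input.

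The conclusion of~\cite{AJNP} explains that the authors' initial goal was a different one: to confirm the practical efficiency of \TS by studying its \emph{average} complexity. Experiments on random inputs are reported in~\cite{BK,MW}. To our knowledge, however, nothing has been proved about the average leading constant beyond the bounds $1$ and $3/2$. There is a good reason to expect the value $1$. In a random permutation, a run is longer than $m$ with probability at most $1/m!$. On runs of equal lengths, \TS behaves like a binary counter, and all the merges of its main loop are perfectly balanced.

We show that this expectation is wrong. Given a model of random inputs, let $C_n$ be the merge cost of \TS on an input of length $n$, and let
\[
\kappa^-=\liminf_{n\to\infty}\frac{\E[C_n]}{n\log_2 n},\qquad
\kappa^+=\limsup_{n\to\infty}\frac{\E[C_n]}{n\log_2 n}.
\]

\begin{theorem}\label{thm:perm}
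On uniformly random permutations, we have $\kappa^->1$ for every minimal run length $m\geqslant2$. Moreover,
\begin{itemize}
\item if $m\geqslant16$, then $1.008\leqslant\kappa^-\leqslant\kappa^+\leqslant 5/4+10^{-11}$;
\item if $m=2$, i.e., if runs are not extended, then $1.0001\leqslant\kappa^-\leqslant\kappa^+\leqslant1.42$.
\end{itemize}
\end{theorem}

Library implementations choose $m$ between $16$ and $64$, depending on $n$. Since only finitely many values occur, the first item applies to them. The second item concerns the core algorithm studied in~\cite{AJNP}. Our other result deals with random run lengths.

\begin{theorem}\label{thm:iid}
Assume that the run lengths are independent and identically distributed, with finite mean. If they are almost surely constant, then $\kappa^-=\kappa^+=1$. Otherwise,
\[1.01\leqslant\kappa^-\leqslant\kappa^+\leqslant5/4.\]
\end{theorem}

The cause of the overhead is visible on three runs. Given the lengths $(8,9,1)$, \TS merges the first two runs and keeps the third for later. Given $(9,8,1)$, it first merges $8$ with $1$, and then $9$ with $9$: the second run is merged twice. Buss and Knop~\cite{BK} obtained their worst case by forcing this situation at every level of a recursive construction. We prove that random inputs cannot avoid it. Consecutive large runs on the stack are built independently by the same process, so they are often close in length. They are equally likely to come in either order, and this symmetry also yields the constant $5/4$.

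Section~\ref{sec:model} presents the algorithm and a class of random inputs that contains both of our models. Section~\ref{sec:stack} describes how large runs are formed. We prove the lower bounds in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}. Theorems~\ref{thm:iid} and~\ref{thm:perm} are then derived in Sections~\ref{sec:iid} and~\ref{sec:perm}.

\section{TimSort core algorithm and random inputs}\label{sec:model}

We study the corrected merge policy of~\cite{deGouw}, in the form given in~\cite{AJNP}. Only run lengths matter, so we often identify a run with its length. Let $r_1,\ldots,r_h$ be the runs on the stack, from top to bottom. A \emph{step} of the main loop pushes the next run (Case \#1), and then repeatedly applies the first of the following rules whose test succeeds, until none does.
\begin{center}
\begin{tabular}{lll}
Case \#2: & if $h\geqslant3$ and $r_1>r_3$, & merge $r_2$ and $r_3$;\\
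Case \#3: & if $h\geqslant2$ and $r_1\geqslant r_2$, & merge $r_1$ and $r_2$;\\
Case \#4: & if $h\geqslant3$ and $r_1+r_2\geqslant r_3$, & merge $r_1$ and $r_2$;\\
Case \#5: & if $h\geqslant4$ and $r_2+r_3\geqslant r_4$, & merge $r_1$ and $r_2$.
\end{tabular}
\end{center}
Once the input is exhausted, a final loop merges the two topmost runs until only one remains.

A stack is \emph{stable} if $r_1<r_2$ and $r_i+r_{i+1}<r_{i+2}$, whenever these runs exist. We use two facts from~\cite[Sections~3 and~4]{AJNP}. Every step ends with a stable stack, and a stable stack satisfies
\begin{equation}\label{eq:phi}
r_1+\cdots+r_{i-1}<\phi\,r_i,\qquad\text{hence}\qquad r_1+\cdots+r_i<\phi^2r_i,
\end{equation}
for all $i\leqslant h$, where $\phi=(1+\sqrt5)/2$.

We write $(u,v)$ for a merge whose left run is $u$ and whose right run is $v$. Its \emph{entropy} and its \emph{waste} are
\[
\ent(u,v)=u\log_2\frac{u+v}{u}+v\log_2\frac{u+v}{v},\qquad
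D(u,v)=u+v-\ent(u,v)\geqslant0.
\]
If the input runs have lengths $\ell_1,\ell_2,\ldots$, the entropies of all merges add up, by telescoping, to $n\cH=\sum_i\ell_i\log_2(n/\ell_i)$. Hence $C_n$ is equal to $n\cH$ plus the total waste.

The run lengths of a random permutation are not independent. We therefore work under a Doeblin-type condition.

\begin{definition}
A \emph{source} is a random sequence $L_1,L_2,\ldots$ of positive integers for which there exist a summable non-increasing function $q$, a number $\theta\in(0,1]$ and a law $\Prob^*$ on sequences such that, for all $i\geqslant0$ and conditionally on $L_1,\ldots,L_i$:
\begin{enumerate}
\item[(H1)] the probability that $L_{i+1}\geqslant\ell$ is at most $q(\ell)$, for all $\ell$;
\item[(H2)] the law of $(L_{i+1},L_{i+2},\ldots)$ is at least $\theta\,\Prob^*$, as a measure.
\end{enumerate}
The sums $L_1+\cdots+L_i$, for $i\geqslant0$, are called \emph{boundaries}, and we set
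\[\beta=\limsup_{z\to\infty}\Prob^*(z\text{ is a boundary}).\]
The input of length $n$ consists of the first $n$ elements, the last run being truncated.
\end{definition}

By (H1), the conditional expectation of $L_{i+1}\mathbf 1_{L_{i+1}\geqslant s}$ tends to $0$ uniformly as $s\to\infty$. It follows that $\E\sum_i\ell_i\log_2\ell_i=o(n\log n)$, and thus that
\begin{equation}\label{eq:entropy}
\E[n\cH]=(1-o(1))\,n\log_2n.
\end{equation}
From now on, a source is fixed, and all error terms may depend on it.

\section{How large runs are formed}\label{sec:stack}

Let the main loop process the whole infinite sequence, and measure time by the number of elements read. For a boundary $t$, let $\Sigma(t)$ be the stable stack at time $t$. The \emph{fresh execution at $t$} processes the runs that follow $t$, starting from an empty stack, and $\Sigma_t(u)$ is its stack after $u$ elements. We write stacks as words, from bottom to top. For instance, $\Sigma(t)\,z\,b$ is obtained by placing $z$, then $b$, on $\Sigma(t)$.

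Our first lemma says exactly how long the execution remains fresh. A special case, for the worst-case inputs, appears in~\cite[Claim~5]{BK}.

\begin{lemma}\label{lem:local}
Let $t>0$ be a boundary and let $A$ be the top run of $\Sigma(t)$. Let $t+u$ be the first later boundary for which $\Sigma(t)\,\Sigma_t(u)$ is not stable. The steps between $t$ and $t+u$, except the last one, perform the same merges as the fresh execution at $t$. The last one merges $A$.
\end{lemma}

\begin{proof}
Let $Z$ be the run under $A$, with $Z=\infty$ if there is none. Call a non-empty stack \emph{critical} if its bottom run has length at least $Z-A$, or if its two bottom runs (its only run, if it has height one) have total length at least $A$. A stable stack $\Sigma'$ is critical if and only if $\Sigma(t)\,\Sigma'$ is not stable. A critical stack remains critical after a push or a merge.

While the part of the stack above $A$ is not critical, every test that involves $A$ or a lower run fails, so the two executions agree. This part becomes critical during the step that ends at $t+u$, and it remains so as long as $A$ is not merged. Since the step ends with a stable stack, it merges $A$.
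\end{proof}

Let $S(t)$ be the set of times $z$ at which $\Sigma_t(z)$ consists of a single run. Let $\tau_t(a)$ be the first time $u$ at which $a\,\Sigma_t(u)$ is not stable. Equivalently, it is the first time at which the one or two bottom runs of $\Sigma_t(u)$ have total length at least $a$. The function $\tau_t$ is non-decreasing, and $\tau_t(a)\geqslant a$. For $z\in S(t)$, we set
\[z^+=z+\tau_{t+z}(z).\]
We abbreviate $S(0)$ and $\tau_0$ to $S$ and $\tau$. Finally, a run is \emph{plain} if it is not the result of a Case~\#2.

\begin{corollary}\label{cor:local}
Let $t$ be a boundary.
\begin{enumerate}
\item[(i)] If $\Sigma(t)\,z$ is stable, then $z\in S(t)$ if and only if $\Sigma(t+z)=\Sigma(t)\,z$.
\item[(ii)] If $z\in S(t)$ and $0<u<z$, the bottom run of $\Sigma_t(u)$ has length at most $z/2$. In particular, each element of $S(t)$ is at least twice the previous one.
\item[(iii)] If $z\in S(t)$, the fresh execution at $t$ merges the run $z$ at time $z^+$. If, in addition, $\Sigma(t)\,z$ is stable and the top run of $\Sigma(t)$ has length at least $2z$, the true execution merges that run at time $t+z^+$.
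\item[(iv)] If a plain run ending at position $t$ belongs to some $\Sigma(t')$, the part of $\Sigma(t')$ from the bottom up to this run is $\Sigma(t)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\Sigma(t)\,z$ is stable, no stack of total length at most $z$ is critical, which gives (i). A bottom run can be merged only by Case \#2 or \#3, and then the top run is at least as long, which gives (ii). Item (iii) is Lemma~\ref{lem:local} applied at the right end of the run $z$: when $A=z$ and $Z\geqslant2z$, being critical does not depend on $Z$.

For (iv), a plain run is created at the top of the stack. Unless it is merged at once, it is still on top when that step ends, at time $t$. The runs under it cannot change afterwards without it being merged.
\end{proof}

Next, we show that Cases \#2 and \#5 hardly ever concern large runs. A step is \emph{$s$-wild} if it pushes a run of length at least $s$, or if it performs a Case \#2 with $r_3\geqslant s$. Note that, at any moment of a step, all runs but the two topmost ones are \emph{old}, i.e., they belong to the stack with which the step started.

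\begin{lemma}\label{lem:wild}
For $x\geqslant s$, the expected number of $s$-wild steps that start before time $x$ is $o(x/s)$ as $s\to\infty$, uniformly in $x$. The same holds under $\Prob^*$.
\end{lemma}

\begin{proof}
Let $r_1,\ldots,r_h$ be the runs of $\Sigma(t)$, let $L$ be the next run, and set $g_i=r_i-(r_1+\cdots+r_{i-2})$. By stability, $1\leqslant g_1<g_2<\cdots$, so $g_i\geqslant i$. An induction gives $r_i\leqslant2^{i-1}g_i$, and hence $r_i\leqslant4^{g_i}$.

If the old run $r_i$ is the third run of a Case \#2 in the next step, then the top run at that moment is longer than $r_i$, and it has length at most $L+r_1+\cdots+r_{i-2}$. Thus $L>g_i$. Let $j$ be the least index such that $r_j\geqslant s$, and let $G(t)=g_j$, with $G(t)=\infty$ if there is no such index. The step can be $s$-wild only if
\[L\geqslant s/2\qquad\text{or}\qquad\log_4s\leqslant G(t)<L<s/2.\]

Fix $\ell<s/2$. We claim that at most $6x/s$ boundaries $t<x$ satisfy $G(t)=\ell$. For such a $t$, we have $r_1+\cdots+r_{j-2}>s/2$, so $r_{j-1}>r_{j-2}>s/6$ by~\eqref{eq:phi}. Let $c$ be the boundary between the runs $r_{j-1}$ and $r_{j-2}$. It determines the runs $r_{j-1}$ and $r_j$: while $c$ remains a boundary in the stack, they can change only by being merged together, and then the run ending at $c$ has length at least $s$ forever. Hence $c$ also determines $t=c+r_j-\ell$.

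Now, the runs longer than $s/6$ that are created before time $x$ form a forest under inclusion, with at most $6x/s$ leaves. Each $c$ is the common endpoint of two adjacent nodes of this forest. Since nodes are nested or disjoint, at most one such point lies between two consecutive leaves. This proves the claim.

By (H1), the expected number of $s$-wild steps is therefore at most
\[(x+1)\,q(\lceil s/2\rceil)+\frac{6x}s\sum_{\ell\geqslant\log_4s}q(\ell),\]
which is $o(x/s)$ because $q$ is non-increasing and summable. The last statement follows from (H2) with $i=0$.
\end{proof}

Fix $\varepsilon\in(0,1/100]$, and consider the input of length $n$. A merge of cost $M$ is \emph{tame} if it belongs to a step of the main loop that is neither the last step nor $\varepsilon M$-wild.

\begin{lemma}\label{lem:tame}
The expected total cost of the merges that are not tame is $o(n\log n)$. A tame merge is a Case \#3 or \#4 of the form $(b,R)$, where $b$ is an old run and $R<1.65\,b$. If $b$ lies on a run $z$, then also $R\leqslant\phi^2(z-b)+3\varepsilon b$.
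\end{lemma}

\begin{proof}
Consider a step that pushes $L$ onto the old runs $r_1,\ldots,r_h$. Associate each merge with the deepest old run $r_j$ contained in its result. At most two merges are associated with the same $j$: one of Case \#2, whose cost is less than $\phi^2r_j$, and one of another case, whose cost is less than $\phi^2r_j+L$. For the latter, the test of Case \#2 failed, so $L\leqslant r_{j+1}$ unless $j=h$.

Thus a merge whose cost lies in $[M,2M)$ satisfies $r_j<2M$, and either $j=h$ or $r_{j+1}\geqslant M/4$. Since $r_{j+2}>2r_j$, each step performs $\cO(1)$ such merges. In particular, the last step costs $\cO(n)$, as does the final loop by~\eqref{eq:phi}. By Lemma~\ref{lem:wild}, the other non-tame merges with cost in $[M,2M)$ have expected total cost $\cO(n)$, and $o(n)$ as $M\to\infty$. Summing over the powers of two $M\leqslant n$ proves the first statement.

Now take a tame merge of cost $M$. Every Case \#2 of its step has its third run shorter than $\varepsilon M$. The result of such a Case \#2, together with all that lies above it, has length less than $(\phi^2+1)\varepsilon M<M$. Hence our merge is not a Case \#2, and its left run $b$ is old. The test of Case \#5 then involves three old runs, and it fails.

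The old runs above $b$ have total length less than $\phi b$, so $R<\phi b+\varepsilon(b+R)$. This gives $R<1.65\,b$ and $M<3b$. If $b$ lies on $z$, the lowest old run above $b$ is shorter than $z-b$, and~\eqref{eq:phi} gives the last bound.
\end{proof}

\begin{lemma}\label{lem:dense}
Under $\Prob^*$, both of the following hold with probability $1-o(1)$ as $x\to\infty$:
\begin{enumerate}
\item[(i)] there is $z\in S$ such that $z^+\in S$ and $z\leqslant x<z^+\leqslant2.62\,z$;
\item[(ii)] the sets $S$ and $\{z^+:z\in S\}$ have the same intersection with $[x,2x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=x/10^4$. By Lemma~\ref{lem:wild}, we may assume that no $s$-wild step starts before time $6x$. Take a boundary $t\in[x/2,2x]$, and let $z$ be the bottom run of $\Sigma(t)$. By~\eqref{eq:phi}, we have $z>x/6$. So $z$ is plain, and $z\in S$ by Corollary~\ref{cor:local}(iv).

The step that merges $z$ starts before time $\phi^2z<6x$. It is not $s$-wild, so it merges $z$ by Case~\#3. Hence $z^+\in S$ and $z^+\leqslant\phi^2z+s\leqslant2.62\,z$. For (i), apply this to the last boundary $t\leqslant x$. For (ii), apply it to the boundary that precedes a given point of either set.
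\end{proof}

The central object of our analysis is the function
\[U(z)=\Prob^*(z\in S).\]
By (H2), the conditional probability that $z\in S(t)$, given the input up to a boundary $t$, is at least $\theta U(z)$. By Corollary~\ref{cor:local}(ii), $U$ has total mass at most $1$ on each interval $[x,2x)$. Integrating Lemma~\ref{lem:dense}(i) against $\mathrm dx/x$ gives
\begin{equation}\label{eq:cover}
\E^*\Big[\sum\nolimits_{z\in S,\ z\leqslant N,\ z^+\leqslant2.62z}\ln(z^+/z)\Big]\geqslant(1-o(1))\ln N.
\end{equation}
Since $\ln2.62<1$, the quantity $\lambda_N=\sum_{z\leqslant N}U(z)/\ln N$ satisfies
\begin{equation}\label{eq:lambda}
1-o(1)\leqslant\lambda_N\leqslant1/\ln2+o(1).
\end{equation}
Finally, we measure how often two independent executions build runs of exactly the same length by
\[\alpha=\limsup_{N\to\infty}\frac{\sum_{z\leqslant N}U(z)^2}{\sum_{z\leqslant N}U(z)}.\]
Every element of $S$ is a boundary, so $\alpha\leqslant\beta$.

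\section{TimSort is not optimal on average}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every source, we have $\kappa^-\geqslant1+\theta^2(1-\beta)/2000$. Moreover, $\kappa^-\geqslant1+0.00803\,\theta^2$ if $\alpha\leqslant1/16$, and $\kappa^-\geqslant1+0.01\,\theta^2$ if $\alpha=0$.
\end{theorem}

By~\eqref{eq:entropy}, it suffices to bound the expected waste from below. We first find many places where two runs of length about $z$ can be built freely, one after the other. We then show that these two runs often have lengths that are close, but distinct.

A boundary $t$ is a \emph{$z$-anchor} if the top run of $\Sigma(t)$ has length at least $2z$ and $\Sigma(t)\,z$ is stable. In that case, $\Sigma(t)\,z\,b$ is stable for all $b<z$.

\begin{lemma}\label{lem:anchor}
As $z\to\infty$ and $x/z\to\infty$, the expected number of $z$-anchors before time $x$ is at least $(1-o(1))\,x/(3\phi^2z)$.
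\end{lemma}

\begin{proof}
Let $s=\varepsilon z$, and call a run \emph{large} if its length is at least $2z$. Group the steps that start before time $x$ into \emph{phases}, closing a phase after each step that pushes or creates a large run. By~\eqref{eq:phi}, a phase reads at most $2\phi^2z$ elements before its last step.

Call a phase \emph{exceptional} if it is the first or the last one, or if its last step or the step just before the phase is $s$-wild. A step that is not $s$-wild can create a large run only at the top of the stack. Thus every other phase starts and ends with a large run on top. If it starts at a $z$-anchor, we call it \emph{free}. A free phase increases the number of large runs on the stack by at most $1$, and an exceptional phase increases it by at most $2$.

Each remaining phase, which we call \emph{tight}, starts with a large run $A$ lying on a run $Z\leqslant A+z$. In a stable stack, all runs above $A$ are then shorter than $z$. So the phase reads at most $\phi^2z$ elements before its last step, and that step merges $A$. It does so by Case \#3 or \#4, and the result has length at least $\min\{2A,Z\}=Z$. Hence $Z$ is merged too, and the number of large runs decreases.

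If there are $a$ free and $w$ exceptional phases, there are therefore at most $a+2w$ tight ones. Let $\Lambda$ be the total length of the runs of length at least $s$ pushed in our steps. Then
\[x\leqslant(2\phi^2z+s)(a+w)+(\phi^2z+s)(a+2w)+\Lambda.\]
We have $\E[w]=o(x/z)$ by Lemma~\ref{lem:wild}, and $\E[\Lambda]=o(x)$ by (H1). Since $\varepsilon$ is arbitrary, the result follows.
\end{proof}

Let $N=\lfloor n/\ln n\rfloor$. A \emph{pair} is a triple $(t,z,b)$ with $z/2<b<z\leqslant N$, such that $t<n-3z$ is a $z$-anchor, $z\in S(t)$ and $b\in S(t+z)$. By Corollary~\ref{cor:local}(i), we then have $\Sigma(t+z+b)=\Sigma(t)\,z\,b$. Applying (H2) at $t$ and at $t+z$, we see that the expected number of pairs with given values $z$ and $b$ is at least
\begin{equation}\label{eq:pairs}
(1-o(1))\,\theta^2\,\frac{n}{3\phi^2z}\,U(z)\,U(b),
\end{equation}
where $o(1)$ is meant as $n,z\to\infty$.

Below, we credit each pair with a waste of at most $z$, under the assumption that the merge which consumes its run $b$ is tame. Distinct pairs have distinct runs $b$, and that merge costs at least $b>z/2$. By Lemma~\ref{lem:tame}, the pairs for which the assumption fails account for only $o(n\log n)$ in total. Bounded values of $z$ account for $\cO(n)$. We ignore both from now on.

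\begin{proposition}\label{pro:crude}
The expected waste is at least $(\theta^2(1-\beta)/2000-o(1))\,n\log_2n$.
\end{proposition}

\begin{proof}
Take a pair with $z\leqslant1.62\,b$, and let $(b,R)$ be the tame merge that consumes $b$. Whether it is a Case \#3 or \#4, we have $b+R\geqslant z$, so the step goes on. The next merge is not a Case \#2, since its third run would have length at least $2z$. Hence it is $(z,b+R)$. With $T=z+b+R$, the two merges waste
\[z\log_2\frac{2z}T+b\log_2\frac{4b}T+R\log_2\frac{4R}T.\]
As a function of $R$, this is minimal when $R=T/4$, where it equals $z\,g(b/z)$ with
\[g(y)=(1+y)\log_2\frac3{1+y}+y\log_2y-1.\]
The function $g$ increases on $[1/2,1]$, and $g(1/1.62)>0.0119$.

No merge is counted twice. Indeed, $t$ and $z$ determine $b$ by Corollary~\ref{cor:local}(ii). Moreover, a run $b$ lies on a run shorter than $2b$, whereas a run $z$ does not lie on a run shorter than $2z$.

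Since $2.62<1.62^2$, Lemma~\ref{lem:dense}(i) shows that $S$ meets $[z/1.62,1.62z]$ with $\Prob^*$-probability $1-o(1)$. The mass of $U$ on this interval, the point $z$ excluded, is therefore at least $1-\beta-o(1)$. Multiply by $U(z)$ and sum over $z\leqslant N/1.62$. Each product is obtained at most twice, so~\eqref{eq:lambda} yields
\[\sum_{b<z\leqslant\min\{N,\,1.62b\}}U(z)\,U(b)\geqslant\Big(\frac{1-\beta}2-o(1)\Big)\ln N.\]
We conclude using~\eqref{eq:pairs} and $0.0119\ln2/(6\phi^2)>1/2000$.
\end{proof}

To obtain the better constants, we use the fact that a pair wastes much more when $b$ is very close to $z$. Let $d(v)=D(1,v)$ for $0\leqslant v\leqslant1$ and $d(v)=0$ for $v\geqslant1$, and define
\[K(y)=e^{-y}\,d\big(\phi^2(e^y-1)\big)\qquad(y\geqslant0).\]
The next lemma uses the decomposition of a convex function into triangles, as in P\'olya's criterion for positive definiteness~\cite{Feller}.

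\begin{lemma}\label{lem:kernel}
As $N\to\infty$, we have
\[\sum_{b<z\leqslant N}U(z)\,U(b)\,K(\ln(z/b))\geqslant\big(0.072\,\lambda_N^2-\alpha\lambda_N/2-o(1)\big)\ln N.\]
\end{lemma}

\begin{proof}
On $(0,1)$, we have $d''(v)=1/(v(1+v)\ln2)$ and
\[0\leqslant-d'(v)=\log_2\frac{1+v}{2v}\leqslant\frac{1-v}{2v\ln2}\leqslant d''(v).\]
Also, $d(0)=1$ and $d(1)=d'(1)=0$. With $v=\phi^2(e^y-1)$, the second derivative of $y\mapsto d(v)$ is $(v+\phi^2)\big((v+\phi^2)d''(v)+d'(v)\big)\geqslant0$. So $K$ is a product of two non-negative, non-increasing convex functions, and it is convex. It vanishes on $[1/2,\infty)$, and $K(0)=1$.

Integrating by parts gives
\[\int_0^1d(v)\,\mathrm dv=\frac{1-\ln2}{2\ln2}=0.22134\ldots,\qquad
\int_0^1v\,d(v)\,\mathrm dv=\frac{2\ln2-1}{12\ln2}=0.04644\ldots\]
The ratio of the second integral to the first is less than $0.21$, so Jensen's inequality gives
\[I:=\int_0^\infty K(y)\,\mathrm dy=\int_0^1\frac{\phi^2\,d(v)}{(v+\phi^2)^2}\,\mathrm dv\geqslant\frac{0.2213\,\phi^2}{(0.21+\phi^2)^2}>0.072.\]

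By convexity, $K(y)=\int\max\{\ell-y,0\}\,\nu(\mathrm d\ell)$ for a positive measure $\nu$ on $(0,1]$, and $\int\ell^2\,\nu(\mathrm d\ell)=2I$. Let $u_\ell(y)$ be the sum of $U(z)$ over the integers $z\leqslant N$ such that $y-\ell<\ln z\leqslant y$. By the Cauchy--Schwarz inequality,
\[\sum_{b,z\leqslant N}U(z)U(b)\max\{\ell-|\ln(z/b)|,0\}=\int_0^{1+\ln N}u_\ell(y)^2\,\mathrm dy\geqslant\frac{(\ell\lambda_N\ln N)^2}{1+\ln N}.\]
Integrate with respect to $\nu$, subtract the diagonal terms $\sum_{z\leqslant N}U(z)^2$, and divide by two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first statement is Proposition~\ref{pro:crude}. For the others, we add up the wastes of two disjoint families of merges.

The first family consists of merges whose right run is shorter than their left run. Take a pair, let $(b,R)$ be the tame merge that consumes $b$, and set $v=\phi^2(z/b-1)$. If $v+3\varepsilon<1$, Lemma~\ref{lem:tame} shows that $R<b$ and that $D(b,R)\geqslant b\,d(v+3\varepsilon)$. Otherwise, $d(v+3\varepsilon)=0$, and we do not count the merge.

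In both cases, the pair contributes at least $z\,(K(\ln(z/b))-\omega)$, where $\omega\to0$ as $\varepsilon\to0$ because $d$ is uniformly continuous. For each $z$, the values $U(b)$ with $z/2<b<z$ sum to at most $1$. By~\eqref{eq:pairs} and Lemma~\ref{lem:kernel}, this family has expected waste at least
\begin{equation}\label{eq:first}
\frac{\theta^2n\ln N}{3\phi^2}\big(0.072\,\lambda_N^2-\alpha\lambda_N/2-\omega\lambda_N-o(1)\big).
\end{equation}

The second family consists of merges whose right run is at least as long as their left run. Take $z\leqslant N$ and a $z$-anchor $t<n-3z$ such that $z\in S(t)$ and $\rho=z^+/z\leqslant2.62$. By Corollary~\ref{cor:local}(iii), the run $z$ is merged at time $t+z^+$. As before, we may assume that this merge is tame, and it is then $(z,z^+-z)$.

Pinsker's inequality gives $D(u,v)\geqslant(u-v)^2/(2(u+v)\ln2)$. Setting $y=\ln(\rho/2)$, we obtain
\[\frac{D(z,z^+-z)}z\geqslant\frac{(\rho-2)^2}{2\rho\ln2}=\frac{2(\cosh y-1)}{\ln2}\geqslant\frac{y^2}{\ln2}\geqslant0.22\ln\rho-0.161,\]
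where the last inequality follows from $(y-0.11\ln2)^2\geqslant0$. Apply (H2) at $t$ to the non-negative quantity $y^2/\ln 2$, then use Lemma~\ref{lem:anchor} and~\eqref{eq:cover}. This family has expected waste at least
\begin{equation}\label{eq:second}
\frac{\theta^2n\ln N}{3\phi^2}\big(0.22-0.161\,\lambda_N-o(1)\big).
\end{equation}

Add~\eqref{eq:first} and~\eqref{eq:second}, use $\lambda_N^2\geqslant2.6\,\lambda_N-1.69$, and let $\varepsilon\to0$. With~\eqref{eq:entropy} and~\eqref{eq:lambda}, this proves that
\[\kappa^-\geqslant1+\frac{\theta^2\ln2}{3\phi^2}\;\min_{1\leqslant\lambda\leqslant1/\ln2}\big(0.09832+(0.0262-\alpha/2)\lambda\big).\]
We have $\ln2/(3\phi^2)>0.08825$. The minimum exceeds $0.091$ if $\alpha\leqslant1/16$, and it exceeds $0.124$ if $\alpha=0$.
\end{proof}

\section{The average cost is below the worst case}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every source, we have $\kappa^+\leqslant5/4+(1-\theta^2)\ln2$.
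\end{theorem}

Define the \emph{excess} of a merge by $e(u,v)=u+v-\frac54\,\ent(u,v)$, so that $C_n$ is equal to $\frac54n\cH$ plus the total excess. We need three elementary facts.
\begin{itemize}
\item The excess of a merge is at most its cost.
\item We have $e(u,v)\leqslant0$ if $1/3\leqslant v/u\leqslant3$, because $\ent(1,3)/4>0.81$.
\item The function $v\mapsto e(u,v)$ decreases on $[0,4u/3]$, since its derivative is $1-\frac54\log_2(1+u/v)$. It takes the value $u$ at $v=0$, and the value $-u/2$ at $v=u$.
\end{itemize}
We shall offset each merge of large excess with the merges obtained when two runs arrive in the opposite order.

Call $(z,b)$ \emph{admissible} at a boundary $t$ if $b<z<4b/3$, $t+z+b<n$ and $\Sigma(t)\,z\,b$ is stable. The triple $(t,z,b)$ is then
\begin{itemize}
\item a \emph{descent} if $z\in S(t)$ and $b\in S(t+z)$;
\item an \emph{ascent} if $b\in S(t)$ and $z\in S(t+b)$.
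\end{itemize}
Let $W_\downarrow$ and $W_\uparrow$ be the sums of $b$ over all descents and over all ascents, and let $W_0$ be the total cost of the non-tame merges.

\begin{lemma}\label{lem:excess}
The total excess is at most $(W_\downarrow-W_\uparrow)/2+\cO(W_0)$.
\end{lemma}

\begin{proof}
Call a tame merge $(b,R)$ \emph{lopsided} if $R<b/3$. Its excess is at most $b$, and all other tame merges have non-positive excess.

A lopsided merge is a Case \#4, so $b$ lies on a run $z\leqslant b+R<4b/3$. The run $Y$ under $z$, if any, satisfies $Y>z+b>b+R$. Hence the next merge is $(z,b+R)$. We call it the \emph{follow-up}. Since $z\leqslant b+R<4z/3$, its excess is at most $-z/2\leqslant-b/2$.

Assume first that $b$, $z$ and $Y$ are plain, and let $t$ be the left end of $z$. By Corollary~\ref{cor:local}(i) and (iv), the triple $(t,z,b)$ is a descent. These lopsided merges and their follow-ups thus have total excess at most $W_\downarrow/2$.

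Charge every other lopsided merge to a non-plain run among $b$, $z$ and $Y$. A given run plays the role of $b$ at most once, and that of $z$ at most once. When it plays the role of $Y$, the successive values of $z$ at least double and are less than $Y$. So each run is charged at most four times its length. Non-plain runs come from non-tame merges, so the total charge is at most $4W_0$.

Now let $(t,z,b)$ be an ascent. By Corollary~\ref{cor:local}(i), we have $\Sigma(t+b)=\Sigma(t)\,b$. By Lemma~\ref{lem:local}, the run $b$ is merged by time $t+b+z$. Distinct ascents have distinct runs $b$, since $S(t+b)$ has at most one element in $(b,4b/3)$. The ascents whose run $b$ is consumed by a non-tame merge contribute $\cO(W_0)$ to $W_\uparrow$.

For each other ascent, that merge is $(b,R)$ with $R\leqslant z$. The run under $b$, if any, is longer than $z+b$, which rules out Case \#4. So $b\leqslant R<4b/3$, and the excess is at most $-b/2$.

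It remains to check that this merge is not one of the follow-ups used above. If it were, a plain run $b'$ with $3b/4<b'<b$ would lie on $b$. Then $b'\in S(t+b)$, and Corollary~\ref{cor:local}(ii) would give $z\geqslant2b'>3b/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the input up to a boundary $t<n$, which determines the set of admissible $(z,b)$. Let $z_t$ be the largest $z$ that occurs in this set, with $z_t=0$ if it is empty. Let $p(z)$ be the sum of $b\,U(b)$ over all $b$ such that $(z,b)$ is admissible. We have $p(z)\leqslant z$. Set $X_t=\sum_zU(z)\,p(z)$.

By (H2), the ascents at $t$ contribute at least $\theta^2X_t$ to $W_\uparrow$ in expectation.

For descents, write each conditional law in (H2) as $\theta\,\Prob^*$ plus a measure of mass $1-\theta$. For each $z\in S(t)$, at most one $b$ completes a descent. Given the input up to $t+z$, its expected contribution is therefore at most $\theta p(z)+(1-\theta)z$. Moreover, the elements of $S(t)$ not exceeding $z_t$ always sum to at most $2z_t$. Hence the descents at $t$ contribute, in expectation, at most
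\[\theta\big(\theta X_t+2(1-\theta)z_t\big)+2(1-\theta)z_t=\theta^2X_t+2(1-\theta^2)z_t.\]
It follows that $\E[W_\downarrow-W_\uparrow]/2\leqslant(1-\theta^2)\,\E\sum_tz_t$.

If $z_t\geqslant z$, then $\Sigma(t)\,z$ is stable. By Lemma~\ref{lem:local}, at every boundary $t'\in(t,t+z]$ the top run has length at most $z$, so $z_{t'}<z$. Thus at most $n/z+1$ boundaries satisfy $z_t\geqslant z$, and $\sum_tz_t\leqslant n\ln n+\cO(n)$. Lemmas~\ref{lem:tame} and~\ref{lem:excess} and the inequality $\cH\leqslant\log_2n$ complete the proof.
\end{proof}

\section{About independent run lengths}\label{sec:iid}

Independent and identically distributed lengths of finite mean $\mu$ form a source with $\theta=1$, where $\Prob^*$ is their own law. Let $\delta$ be the gcd of their possible values. The renewal theorem~\cite{Feller} states that the probability that $z$ is a boundary tends to $\delta/\mu$ along the multiples of $\delta$. Hence $\beta=\delta/\mu$, which is less than $1$ unless the lengths are constant.

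Theorem~\ref{thm:lower} already gives $\kappa^->1$ in that case, but the bound degrades when $\beta$ is close to~$1$. The gap in Theorem~\ref{thm:iid} is uniform because ties between large runs always die out.

\begin{proposition}\label{pro:ties}
If the run lengths are independent, identically distributed, of finite mean and not constant, then $\alpha=0$.
\end{proposition}

\begin{proof}
We first show that $U$ is almost invariant under the random map $f(a)=a+\tau(a)$. By independence,
\[V(z):=\sum_aU(a)\,\Prob(f(a)=z)\]
is the expected number of $a\in S$ such that $a^+=z$. The sets $S$ and $\{a^+:a\in S\}$ each have at most two points in $[x,2x]$, so Lemma~\ref{lem:dense}(ii) gives $\sum_{z\leqslant N}|U(z)-V(z)|=o(\ln N)$. The map $f$ is strictly increasing, and $f(a)\geqslant 2a$. Expanding the square, we obtain
\begin{equation}\label{eq:energy}
\E\sum_{a\,:\,f(a)\leqslant N}\big(U(f(a))-U(a)\big)^2\leqslant2\sum_{z\leqslant N}U(z)\big(U(z)-V(z)\big)=o(\ln N).
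\end{equation}

Assume that $\alpha>0$. Then, for some $\gamma>0$, the integers $k$ for which $[2^k,2^{k+1})$ contains a point $a$ with $U(a)\geqslant\gamma$ have positive upper density. Fix $J$ such that $2^J\gamma>1$, and let $C=3\cdot4^J$. By~\eqref{eq:energy}, there is a sequence of such points $a\to\infty$ along which
\[\E\sum_{b\geqslant a\,:\,f(b)\leqslant Ca}\big(U(f(b))-U(b)\big)^2\longrightarrow0.\]

We work along this sequence, with points of $[a,Ca]$ only, and call $b$ \emph{heavy} if $U(b)\geqslant\gamma-o(1)$. If $b$ is heavy and $f(b)=b'$ with probability bounded away from $0$, then $b'$ is heavy. We make three observations.

\emph{If $b$ is heavy, so is $2b$.} Indeed, $b\in S$ implies $\tau(b)=b$.

\emph{There is a heavy point $a'\in(2a,2.63\,a]$.} By~\eqref{eq:phi} and (H1), we have $f(a)\leqslant2.63\,a$ with probability $1-o(1)$. The equality $f(a)=2a$ requires $a$ to be a boundary, which has probability at most $\beta+o(1)$, and $\beta<1$. Finally, on the event $f(a)\leqslant Ca$, the difference $U(f(a))-U(a)$ tends to $0$ in probability. So some value $a'$ of $f(a)$ is suitable.

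\emph{If $b$ and $b'$ are heavy and $b<b'\leqslant1.32\,b$, then $2b+2b'$ is heavy.} With probability $U(b')^2$, we have both $b'\in S$ and $b'\in S(b')$. The first run $b'$ is then merged at time $2b'$, necessarily by Case~\#3, so $2b'\in S$. Before that time, by Lemma~\ref{lem:local} and Corollary~\ref{cor:local}(ii), the two bottom runs have total length at most $3b'/2<2b$. Hence $\tau(2b)=2b'$, i.e., $f(2b)=2b+2b'$. Since $2b$ is heavy, so is $2b+2b'$.

Thus, from heavy points $b<b'\leqslant1.32\,b$, we obtain the heavy points $4b$ and $4b'$, and also their midpoint. Starting from $2a$ and $a'$ and repeating this $J$ times, we get $2^J+1$ heavy points in $[4^J\cdot2a,\,4^Ja']$. This is impossible, because $U$ has mass at most $1$ on that interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
If the lengths are constant, then up to the last step the stack holds distinct power-of-two multiples of that length, and only runs of equal lengths are merged. The last step and the final loop cost $\cO(n)$, so $C_n=n\log_2n+\cO(n)$. Otherwise, apply Proposition~\ref{pro:ties} and Theorems~\ref{thm:lower} and~\ref{thm:upper}, with $\theta=1$.
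\end{proof}

\section{About random permutations}\label{sec:perm}

We realize a uniform permutation as the first $n$ terms of a sequence $X_1,X_2,\ldots$ of independent uniform variables in $[0,1]$. Each run starts just after the previous one. Its \emph{natural length} is the maximal number of consecutive monotonic terms from that point, and its length is the maximum of its natural length and $m$. For $m=2$, this is the usual run decomposition.

Let $Y$ be the first term of the run number $i+1$. The lengths $L_1,\ldots,L_i$ are determined by the terms up to and including $Y$. Given these terms, the later ones are still independent and uniform. The natural length of the run is then at least $\ell\geqslant2$ with probability
\begin{equation}\label{eq:tail}
\frac{Y^{\ell-1}+(1-Y)^{\ell-1}}{(\ell-1)!}\leqslant\frac1{(\ell-1)!},
\end{equation}
which proves (H1). It remains to find $\theta$ and $\beta$.

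\begin{lemma}\label{lem:minrun}
For $m\geqslant3$, the run lengths form a source with $\theta=1-1/(m-1)!$ and $\beta\leqslant1/m$.
\end{lemma}

\begin{proof}
By~\eqref{eq:tail}, the natural length of the next run is less than $m$ with conditional probability at least $\theta$. This event depends only on the $m$ terms of that run, so the process then starts afresh. Hence (H2) holds, where $\Prob^*$ is the law of the sequence $(m,L_1,L_2,\ldots)$.

The ends of the extended runs form a renewal process. Its increments have finite mean, and they can take the coprime values $m$ and $2m+1$. By the renewal theorem, the probability that $z$ is a boundary converges. The limit is at most $1/m$, because boundaries are at least $m$ apart.
\end{proof}

\begin{lemma}\label{lem:natural}
For $m=2$, the run lengths form a source with $\theta=7/8$ and $\beta\leqslant2/3$.
\end{lemma}

\begin{proof}
Let $p$ be the density of $Y$ given $L_1,\ldots,L_i$. If $i=0$, then $p=1$. Otherwise, condition also on the event that the $i$th run is increasing, and let $X$ be its last term. The only constraints involving $X$ or $Y$ say that $X$ exceeds the preceding term and that $Y<X$.

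Therefore $Y$ has a density $p_\uparrow(y)=\int_y^1h(x)\,\mathrm dx$, for some non-negative, non-decreasing function $h$. This density is concave and non-increasing, and in particular $p_\uparrow(0)\geqslant1$. By the symmetry $x\mapsto1-x$, we have $p(y)=(p_\uparrow(y)+p_\uparrow(1-y))/2$.

In all cases, $p$ is concave and symmetric about $1/2$, and $p(0)\geqslant1/2$. Its mean on $[0,1/2]$ is $1$, so $p(1/4)\geqslant1$ by Jensen's inequality. By concavity,
\[p(y)\geqslant p_0(y):=\min\{1,\ 1/2+2y,\ 5/2-2y\},\]
and $p_0$ has integral $7/8$. Hence (H2) holds, where $\Prob^*$ is the law of the run lengths when $X_1$ has density $8p_0/7$ and the other terms are uniform.

Finally, if $z\geqslant3$ is a boundary, then $(X_{z-1},X_z,X_{z+1})$ is not monotonic. This has probability $2/3$ under $\Prob^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
We have $\theta>0$ and $\beta<1$ for every $m$, so $\kappa^->1$ by Theorem~\ref{thm:lower}.

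If $m\geqslant16$, then $\alpha\leqslant\beta\leqslant1/16$ and $1-\theta^2\leqslant2/15!<2\cdot10^{-12}$. Theorems~\ref{thm:lower} and~\ref{thm:upper} give the stated bounds.

If $m=2$, the same theorems give
\[\kappa^-\geqslant1+\frac{(7/8)^2}{6000}>1.0001\qquad\text{and}\qquad\kappa^+\leqslant\frac54+\frac{15}{64}\ln2<1.42.\qedhere\]
\end{proof}

\section{Conclusion}

The gap between \TS and the optimal merge policies is not confined to carefully built inputs. It is present on random permutations, and on every non-constant distribution of independent run lengths with finite mean. The rules of \TS treat two nearly equal runs very differently depending on their order, and a little randomness suffices to produce both orders at most scales. This gives an average-case argument for the policies of~\cite{MW,Juge}, in addition to the worst-case one.

Our results also explain why benchmarks on random permutations cannot reveal this. As long as $n$ is much smaller than $m!$, it is likely that no run is longer than $m$, and the merges of the main loop are then balanced. The overhead of Theorem~\ref{thm:perm} thus concerns astronomically large $n$ when $m\geqslant 32$. No such obstacle exists when the run lengths vary from the start, as they do on partially sorted data.

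Two questions remain open. First, we have not determined the leading constant, and we do not know whether $\kappa^-=\kappa^+$. Second, our lower bounds concern the merge cost. Galloping~\cite{Peters,GJK} saves most comparisons in very unbalanced merges, so these bounds do not settle whether \TS with galloping performs $(1+o(1))\,n\log_2n$ comparisons on random permutations.

\end{document}
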